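\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\VV}{\mathcal V}
\newcommand{\GG}{\mathcal G}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ld}{\operatorname{ld}}

\title{Log Fano blowups of mixed products\\ with arbitrarily many factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

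\begin{document}
\maketitle

\begin{abstract}
We prove that the blowup of an arbitrary product of projective spaces in at most 4 general points is log Fano. We then classify the log Fano blowups of $(\PP^1)^a\times(\PP^2)^b$ in $s$ very general points: they are exactly those with $4a+9b>s(a+2b-1)$. For $s\neq5$ the same inequality characterises the Mori dream spaces.
\end{abstract}

How many general points of a product of projective spaces can be blown up before its birational geometry stops being finite? There are two standard meanings of finiteness here. A variety is a Mori dream space if its Cox ring is finitely generated, and by Birkar--Cascini--Hacon--McKernan \cite{BCHM} this follows from the stronger property of being log Fano.

When the factors have equal dimension, the answer is known. By work of Mukai \cite{Mukai}, Castravet--Tevelev \cite{CT}, Araujo--Massarenti \cite{AM} and Lesieutre--Park \cite{LP}, the two properties are then equivalent. They hold for the blowup of $\PP^{n_1}\times\cdots\times\PP^{n_k}$ in $s$ very general points precisely when
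\begin{equation}\label{mukai}
\sum_{i=1}^k(n_i+1)^2>s\Big(\sum_{i=1}^kn_i-1\Big).
\end{equation}
This is Mukai's condition for a group of Cremona transformations to be finite, rewritten so that it makes sense for any $n_i$.

Those transformations are not defined when the dimensions differ. The study of such mixed products was begun by Grange--Postinghel--Prendergast-Smith \cite{GPP}, who proved the log Fano property for $\PP^1\times\PP^2$ and $\PP^1\times\PP^3$ with at most 6 points, and raised the question for general mixed products. Bolognesi--Massarenti--Poma \cite{BMP} treated $\PP^1\times\PP^n$ with $n+1$ points. Postinghel--Prendergast-Smith \cite{PP} treated $\PP^n\times\PP^{n+1}$ with $n+2$ points and $\PP^2\times\PP^3$ with 5 points. All of these results concern two factors.

Here the number of factors is arbitrary. Our first main result, Theorem \ref{thm-four}, is that \emph{every product of projective spaces blown up in at most 4 general points is log Fano}. The number 4 is optimal, as $(\PP^1)^5$ shows. The second, Theorem \ref{thm-main}, is that \emph{for every product of lines and planes and every $s$, the blowup is log Fano if and only if \eqref{mukai} holds}. For $s\ne5$ this is also equivalent to being a Mori dream space. In particular the two cases of $\PP^1\times\PP^2$ left open in \cite{GPP}, with 7 and 8 points, are not Mori dream spaces.

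The log Fano structures of \cite{AM,GPP,PP} are verified on explicit log resolutions. We instead write the blowup as a tower of projective bundles and average over toric boundaries in the fibres. This \emph{averaging method} is described in Section \ref{sec-method}, and applied to 4 and 5 points in Sections \ref{sec-four} and \ref{sec-five}. In Section \ref{sec-infinite} we show that mixed products have Cremona transformations of their own, which come from vector bundles on del Pezzo surfaces, and use them to produce infinite cones of divisors.

We do not obtain a classification for factors of arbitrary dimension. For ten products of lines and planes with $s=5$, which we show are not log Fano, the Mori dream property remains open. These problems are recorded in Questions \ref{q1} and \ref{q2}.

\section{Preliminaries}\label{sec-prelim}

The ground field is $\CC$, and all products that we blow up have dimension at least 2. We use the following notation:
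\begin{itemize}
\item $X^{a,b}_s$: the blowup of $(\PP^1)^a\times(\PP^2)^b$ in points $p_1,\ldots,p_s$, which are very general unless stated otherwise;
\item $H_i$: the hyperplane classes of the factors;
\item $E_j$: the exceptional divisor over $p_j$, and $E=\sum_jE_j$;
\item $\PP(\VV)$: the bundle of lines in a vector bundle $\VV$.
\end{itemize}
A variety $X$ is \emph{log Fano} if there is a klt pair $(X,\Delta)$ with $-K_X-\Delta$ ample. A pair $(X,\Delta)$ with $\Delta\geq0$ is \emph{Calabi--Yau} if $K_X+\Delta\sim_\QQ0$. A \emph{small modification} is a birational map which is an isomorphism in codimension 1. It preserves Cox rings and klt Calabi--Yau pairs.

\begin{proposition}\label{criteria}
For a smooth projective rational variety $X$ the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is log Fano;
\item[(b)] $-K_X$ is big and there is a klt Calabi--Yau pair $(X,\Delta)$;
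\item[(c)] $\Cox(X)$ is finitely generated and has rational singularities.
\end{enumerate}
\end{proposition}
\begin{proof}
Bertini's theorem gives (a)$\Rightarrow$(b). Conversely, write $-K_X\sim_\QQ A+F$ with $A$ ample and $F\ge0$, and take the boundary $(1-\epsilon)\Delta+\epsilon F$. By \cite[Theorem 1.1]{GOST}, (a) holds if and only if $\Cox(X)$ is finitely generated and log terminal. The Cox ring is factorial, so it is log terminal if and only if it has rational singularities.
\end{proof}

\begin{lemma}\label{heredity}
Let $X$ be the blowup of a product of projective spaces in $s$ general points. The log Fano and Mori dream properties are each preserved by deleting a factor, by deleting a point, and by adding a factor $\PP^n$ with $n\geq s-1$.
\end{lemma}
\begin{proof}
Deleting a factor replaces $\Cox(X)$ by its subring of degree zero in that factor. This is a ring of torus invariants, so it inherits finite generation and rational singularities \cite{Boutot}. Deleting $p_j$ replaces $\Cox(X)$ by the quotient in which the equation of $E_j$ is set to 1, and preserves the log Fano property by \cite[Theorem 5.1]{FG}. For the last operation we may assume that the points project to coordinate points of $\PP^n$. Decomposing sections into weight spaces for the torus of $\PP^n$ shows that the new Cox ring is a polynomial ring in $n+1$ variables over $\Cox(X)$.
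\end{proof}

\subsection*{Projective bundles}

Let $Y$ be the blowup of a product $P$ in $s$ points. Let $q_1,\ldots,q_s$ be general points of $\PP^n=\PP(V)$, with $s\geq n+2$. Define a vector bundle
\[
V\otimes O_Y\subset\VV\subset V\otimes O_Y(E)
\]
by allowing a simple pole along each $E_j$, with polar part in the line $q_j$. Then $\det\VV=O_Y(E)$, and the linear relations among the $q_j$ give a presentation
\begin{equation}\label{presentation}
0\to O_Y^{\,s-n-1}\to\bigoplus_{j=1}^sO_Y(E_j)\to\VV\to0.
\end{equation}

\begin{lemma}\label{bundle}
The blowup of $P\times\PP^n$ in the points $(p_j,q_j)$ is a small modification of $\PP(\VV)$, and the hyperplane class $H$ of $\PP^n$ corresponds to $O_{\PP(\VV)}(1)+E$. If several factors are added to $P$, the same holds for the fibre product of their projective bundles over $Y$.
\end{lemma}
\begin{proof}
The two varieties agree over $P\setminus\{p_1,\ldots,p_s\}$, and each has exactly one prime divisor over $p_j$. Let $x$ be a local equation of $E_j$ in $Y$, and let $\zeta_i$ be affine coordinates on the new factors centred at the given point. Then the $\zeta_i/x$ are fibre coordinates on the bundle. Together with local coordinates on $Y$, they are also the coordinates of a standard chart of the blowup.
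\end{proof}

A divisor on a projective bundle $\PP(\VV)\to Y$ is \emph{linear} if it is defined by a section of $\VV^*\otimes L$ for some line bundle $L$. A \emph{frame} is a set $I$ of $n+1$ linear divisors which are independent on the general fibre. The determinant of their equations defines an effective divisor $\Det(I)$ on $Y$. In the situation of Lemma \ref{bundle}, if the members of $I$ have classes $H+D_0,\ldots,H+D_n$ with $D_i\in\Pic(Y)$, then
\begin{equation}\label{det}
\Det(I)\sim D_0+\cdots+D_n+nE.
\end{equation}

\subsection*{Cremona transformations}

We recall the following from \cite{Mukai}. On the Picard group of a blowup of $(\PP^n)^k$, define
\[
(H_i,H_{i'})=n-\delta_{ii'},\qquad(H_i,E_j)=0,\qquad(E_j,E_{j'})=-\delta_{jj'}.
\]
Let $\alpha=H_i-\sum_{j\in J}E_j$ with $|J|=n+1$. The reflection $D\mapsto D+(D,\alpha)\alpha$ is induced by a small modification onto another blowup of $(\PP^n)^k$. This Cremona transformation is defined as long as the points $p_j$, $j\in J$, span every factor, and it takes general configurations to general configurations. These reflections, together with permutations of points and of factors, generate the \emph{Weyl group}.

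\section{The averaging method}\label{sec-method}

Let $\pi\colon Z\to Y$ be the projective bundle of a vector bundle of rank $n+1$ on a smooth projective variety. A frame lifts a boundary from $Y$ to $Z$, but creates log canonical centres.

\begin{lemma}\label{frame}
Let $I$ be a frame, let $(Y,\Delta)$ be log canonical, and put
\[
\Delta_I=\sum_{D\in I}D+\pi^*(\Delta-\Det(I)).
\]
Then $K_Z+\Delta_I\sim_\QQ\pi^*(K_Y+\Delta)$, and all log discrepancies of $(Z,\Delta_I)$ are nonnegative. If $(Y,\Delta)$ is klt, they are positive for divisors whose centre does not dominate $Y$.
\end{lemma}
\begin{proof}
After trivialising the line bundles at the generic point of $Y$, the equations $\sigma_0,\ldots,\sigma_n$ of the frame define a birational map $Z\dashrightarrow Y\times\PP^n$ over $Y$. The relative form $\bigwedge_{i\geq1}d\log(\sigma_i/\sigma_0)$ has divisor $\pi^*\Det(I)-\sum_{D\in I}D$ on $Z$. On $Y\times\PP^n$ it has divisor $-Y\times\Lambda$, where $\Lambda$ is the sum of the coordinate hyperplanes. So $(Z,\Delta_I)$ has the same log discrepancies as the product of $(Y,\Delta)$ and $(\PP^n,\Lambda)$. For the product, the claims are seen on a log resolution of $(Y,\Delta)$.
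\end{proof}

The centres can be removed by using several frames at once.

\begin{proposition}\label{averaging}
Let $(Y,\Delta)$ be a klt Calabi--Yau pair. Given finitely many frames $I$, let $\overline D$ and $\overline W$ be the averages of $\sum_{D\in I}D$ and of $\Det(I)$ respectively. Assume that $\overline W\leq\Delta$ and that $\overline D$ defines a klt pair on the general fibre of $\pi$. Then
\[
\big(Z,\ \overline D+\pi^*(\Delta-\overline W)\big)
\]
is a klt Calabi--Yau pair.
\end{proposition}
\begin{proof}
The boundary is effective and is the average of the $\Delta_I$. Log discrepancies are affine functions of the boundary. So by Lemma \ref{frame} they are positive for divisors which do not dominate $Y$. For the remaining divisors they are computed on the generic fibre.
\end{proof}

To iterate this construction, the determinants needed at each stage must be contained in the boundary produced at the previous one.

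\section{Blowups in 4 points}\label{sec-four}

In this section the points are general. We add the factors $\PP^1$ first, and then deal with all the factors $\PP^2$ at once.

\subsection*{Products of lines}

Put $Y_m=X^{m,0}_4$. For $j=1,\ldots,4$ define classes
\[
\Theta^m_j=H_1+\cdots+H_m-
\begin{cases}
\frac m2E-E_j&\text{if $m$ is even,}\\[2pt]
\frac{m-1}2E+E_j&\text{if $m$ is odd.}
\end{cases}
\]

\begin{lemma}\label{theta}
For $m\geq2$ the classes $\Theta^m_j$ are represented by prime divisors on $Y_m$, and $\Theta^m_k+\Theta^m_l$ is the only effective divisor in its class.
\end{lemma}
\begin{proof}
For $1\le i\le m$, let $\alpha=H_i-E_1-E_2$ and $\alpha'=H_i-E_3-E_4$. These are orthogonal, and each $\Theta^{i-1}_j$ pairs to 1 with one of them and to 0 with the other. Adding the first of these to $\Theta^{i-1}_j$ shows that the product of the two reflections maps $\{\Theta_j^{i-1}\}_j$ onto $\{\Theta^i_j\}_j$. So one small modification takes the four classes $\Theta^m_j$ to the classes $\Theta^0_j=E_j$, for which the statement is clear.
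\end{proof}

\begin{proposition}\label{lines}
For $m\geq2$ the pair $\big(Y_m,\frac12E+\frac12\sum_j\Theta_j^m\big)$ is klt and Calabi--Yau.
\end{proposition}
\begin{proof}
The surface $Y_2$ is a quartic del Pezzo surface. The boundary is anticanonical, and its support consists of two sets of four disjoint lines, so it has simple normal crossings.

For the inductive step, use Lemma \ref{bundle} to replace $Y_{m+1}$ by a $\PP^1$-bundle over $Y_m$. The $\Theta^{m+1}_j$ are distinct prime linear divisors, so any two form a frame. If $\{i,j,k,l\}=\{1,2,3,4\}$, then \eqref{det} and Lemma \ref{theta} give
\[
\Det(\Theta^{m+1}_i,\Theta^{m+1}_j)=\Theta^m_k+\Theta^m_l.
\]
Averaging over the six frames gives $\overline D=\frac12\sum_j\Theta_j^{m+1}$ and $\overline W=\frac12\sum_j\Theta^m_j$. Now apply Proposition \ref{averaging}.
\end{proof}

\subsection*{The flag bundle}

Fix $a\geq2$ and put $Y=Y_a$. Any two general quadruples in $\PP^2$ are projectively equivalent. So every factor $\PP^2$ gives the same bundle
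\[
\VV=\Big(\bigoplus_{j=1}^4O_Y(E_j)\Big)\Big/\,O_Y\cdot x,\qquad x=(x_1,\ldots,x_4),
\]
where $x_j$ is the equation of $E_j$. Let $F$ be the bundle of complete flags in $\VV$.

\begin{proposition}\label{flag}
The variety $F$ is log Fano.
\end{proposition}
\begin{proof}
Represent a point of $\PP(\VV)$ by a vector $z=(z_1,\ldots,z_4)$ modulo $x$. The linear divisor $L_{ij}=\{x_iz_j=x_jz_i\}$ has class $H-E_k-E_l$. The divisors $L_{12},L_{23},L_{34}$ form a frame, whose determinant is $E_2+E_3$ by \eqref{det}. Averaging over all permutations of the indices gives $\overline D=\frac12\sum L_{ij}$ and $\overline W=\frac12E$. On a general fibre the $L_{ij}$ are six lines, at most three through any point, so $\overline D$ is klt there. Propositions \ref{averaging} and \ref{lines} give a klt Calabi--Yau pair
\[
\Big(\PP(\VV),\ \tfrac12\sum\Theta^a_j+\tfrac12\sum L_{ij}\Big).
\]

The variety $F$ is the $\PP^1$-bundle over $\PP(\VV)$ of covectors $\varphi=(\varphi_1,\ldots,\varphi_4)$ annihilating $x$ and $z$. Put $\Phi_j=\{\varphi_j=0\}$. A 2-plane and its annihilator have complementary Pl\"ucker coordinates, so $\Det(\Phi_i,\Phi_j)=L_{kl}$. Averaging over these six frames gives a klt Calabi--Yau pair $(F,\Delta)$ with
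\[
\Delta=\tfrac12\sum\Theta^a_j+\tfrac13\sum L_{ij}+\tfrac12\sum\Phi_j.
\]

It remains to show that $\Delta$ is big. Each class $W_i=H_i+H-E$ is effective, because the forms of bidegree $(1,1)$ on $\PP^1\times\PP^2$ have dimension 6. Moreover
\[
\frac14\sum_j\Theta_j^a+\frac a6\sum_{i<j}L_{ij}\ \sim_\QQ\ \sum_{i=1}^aH_i+aH-\Big(a-\frac14\Big)E\ =\ \sum_{i=1}^aW_i+\frac14E.
\]
Substituting a small multiple of this relation, we can write the class of $\Delta$ as a combination of the effective classes $\Theta_j^a$, $L_{ij}$, $\Phi_j$, $W_i$, $E_j$ with all coefficients positive. These classes span $\Pic(F)_\QQ$. So $\Delta$ is big, and Proposition \ref{criteria} applies.
\end{proof}

To pass from $F$ to any number of planes we take highest weight vectors. George--Manon \cite{GM} use this device to compare finite generation for direct sums and for flag bundles of toric vector bundles.

\begin{theorem}\label{thm-four}
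The blowup of any product of projective spaces in at most 4 general points is log Fano, and hence a Mori dream space.
\end{theorem}
\begin{proof}
By Lemma \ref{heredity} it suffices to treat $X^{a,b}_4$ with $a\geq2$ and $b\geq3$. By Lemma \ref{bundle} its Cox ring is
\[
R=\bigoplus_{L\in\Pic(Y)}H^0\big(Y,\Sym(\VV^*\otimes\CC^b)\otimes L\big).
\]
The group $GL_b$ acts rationally on $R$. Let $U$ be a maximal unipotent subgroup. By the Cauchy formula,
\[
R^U=\bigoplus_L\ \bigoplus_{\lambda_1\geq\lambda_2\geq\lambda_3\geq0}H^0(Y,S_\lambda\VV^*\otimes L)\cong\Cox(F)[\delta],
\]
where $S_\lambda$ is the Schur functor and the variable $\delta$ corresponds to $\lambda=(1,1,1)$ and $L=\det\VV$. By Propositions \ref{flag} and \ref{criteria}, $R^U$ is finitely generated with rational singularities. An algebra with a rational action of a connected reductive group has these two properties if and only if its algebra of $U$-invariants does \cite{Popov,Grosshans}. We conclude by Proposition \ref{criteria}.
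\end{proof}

\section{Products of lines and planes with 5 points}\label{sec-five}

For $X_5^{a,b}$ the inequality \eqref{mukai} reads $a+b\leq4$. We first show that it is necessary, and then treat the three mixed products with $a+b=4$.

\subsection*{5 factors}

\begin{proposition}\label{notbig}
If $a+b=5$ and $b\geq1$, then the anticanonical divisor of $X^{a,b}_5$ is not big.
\end{proposition}
\begin{proof}
By semicontinuity it is enough to find one configuration of distinct points with this property. Let $C$ be an elliptic curve and $M$ a line bundle of degree 5 on $C$. A line bundle $L$ of degree $n+1\in\{2,3\}$ defines a map $f\colon C\to\PP^n$. We claim that the image $\lambda(L)$ of
\[
df\colon H^0(f^*\Omega_{\PP^n}\otimes M)\to H^0(\Omega_C\otimes M)=H^0(M)
\]
is a line, and that $df$ is injective on sections. For $n=1$ this holds because $f^*\Omega\otimes M$ has degree 1. For $n=2$, the Euler sequence identifies the source with the kernel of $H^0(L)\otimes H^0(M\otimes L^{-1})\to H^0(M)$. By the basepoint free pencil trick this kernel is $H^0(L^2\otimes M^{-1})\cong\CC$. The kernel of $df$ is $H^0(L^{-3}\otimes M)=0$, which proves the claim.

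Fix $n$. The span of all the lines $\lambda(L)$ is invariant under the theta group of $M$, which acts irreducibly on $H^0(M)$. So these lines span $H^0(M)$. We can therefore choose $L_1,\ldots,L_5$, with $a$ of degree 2 and $b$ of degree 3, such that the $\lambda(L_i)$ are independent. They embed $C$ in $(\PP^1)^a\times(\PP^2)^b$. By the conormal sequence, $N^*\otimes M$ has degree 0 and no sections. It is therefore semistable, since a subbundle of positive degree would have a section.

Blow up five distinct points of $C$ forming a divisor in $|M|$. The proper transform $\widetilde C$ has conormal bundle $N^*\otimes M$, so $K\cdot\widetilde C=0$. An effective divisor $D$ of multiplicity $k\geq0$ along $\widetilde C$ gives a nonzero section of the semistable bundle $\Sym^k(N^*\otimes M)\otimes O(D)|_{\widetilde C}$. Hence $D\cdot\widetilde C\geq0$. So big divisors have positive degree on $\widetilde C$, and $-K$ is not big.
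\end{proof}

\subsection*{4 factors, at most two of them planes}

For each choice of a factor $\PP^1$ and a factor $\PP^2$, there is a unique divisor of bidegree $(1,1)$ in these factors through the five points. We call its proper transform a \emph{bilinear divisor}.

\begin{proposition}\label{easyfive}
The varieties $X^{3,1}_5$ and $X^{2,2}_5$ are log Fano.
\end{proposition}
\begin{proof}
In the first case put $Y=X_5^{3,0}$ and $t=1$. In the second put $Y=X_5^{0,2}$ and $t=2$. Let $A=\sum H_i-E$ on $Y$, so that $-K_Y=(t+1)A$. The Segre varieties $(\PP^1)^3$ and $(\PP^2)^2$ have degree 6 and codimension 4. The span of five general points therefore meets them transversally in these points and one more point $o$. Thus $|A|$ has the single base point $o$, and $A$ is nef and big. It has positive degree on every curve through $o$, so the anticanonical morphism of $Y$ is an isomorphism near $o$. Hence there is an effective divisor $G$ avoiding $o$ such that $A-\epsilon G$ is ample for small $\epsilon>0$.

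Let $\pi\colon Z\to Y$ be the model given by Lemma \ref{bundle}. It is a $\PP^2$-bundle in the first case and a fibre product of two $\PP^1$-bundles in the second. The bilinear divisors form a frame of each bundle. By \eqref{det} the determinants are divisors $\Gamma_1,\ldots,\Gamma_t\in|A|$.

We claim that $(Y,\sum\Gamma_i)$ is log canonical and that all its log canonical centres contain $o$. Choose the $ab$ bilinear forms generally, and then choose five general points on the surface where they all vanish. The points determine the forms, and the number of parameters is $5ab+10=5(a+2b)$. So this produces a general configuration. In the first case $\Gamma_1$ is then a smooth sextic del Pezzo surface blown up in five points. In the second, $\Gamma_1$ and $\Gamma_2$ are defined by two general bilinear forms of rank 2 on $\PP^2\times\PP^2$. Each has a single node. They span a general pencil, so they meet transversally in a smooth irreducible surface. The claim follows.

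So $(Y,\sum\Gamma_i+\epsilon G)$ is log canonical for small $\epsilon$. Let $D$ be the sum of the bilinear divisors. By Lemma \ref{frame} the pair $(Z,D+\epsilon\pi^*G)$ is log canonical, and $-K_Z\sim D+\pi^*A$. Since $(Z,\epsilon\pi^*G)$ is klt, so is $(Z,\Delta)$ with $\Delta=(1-\delta)D+\epsilon\pi^*G$ and $0<\delta<1$. Finally
\[
-K_Z-\Delta\sim_\QQ\delta D+\pi^*(A-\epsilon G)
\]
is ample for small $\delta$, because $D$ is $\pi$-ample.
\end{proof}

\subsection*{One line and three planes}

In this subsection $Y=X_5^{0,3}$, with factors labelled $x,y,z$. The divisor $-K_Y=3(H_x+H_y+H_z)-5E$ is no longer nef, and we will use the Weyl group of $Y$, which has type $E_7$. Let $\GG$ be the orbit of $E_5$. It is a finite set of prime divisors, each with $(-K_Y,G)=5$. Put
\[
A_x=H_y+H_z-E,
\]
define $A_y$ and $A_z$ likewise, and let $B=-K_Y-\frac13(A_x+A_y+A_z)$. The longest element of the Weyl group is $-1$ on $K_Y^\perp$, so $-K_Y-E_j\in\GG$. We compute
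\begin{equation}\label{B}
B=\tfrac29(-K_Y)+\tfrac19\sum_j(-K_Y-E_j),\qquad(-K_Y,B)=5,\qquad(A_x,B)=\tfrac{10}3.
\end{equation}
In particular $B$ lies in the cone spanned by $\GG$. It is big because $-K_Y$ is big \cite{LP}.

The Cox ring of $X_4^{0,3}$ is the Pl\"ucker ring of $\Gr(3,7)$; see \cite{CT,LP}. With columns indexed by $1,2,3,4,x,y,z$, the Pl\"ucker coordinates define the following members of $\GG$ and their permutations, where $\{i,j,k,l\}=\{1,2,3,4\}$:
\begin{align*}
[ijk]&=E_l,&[ixy]&=H_x+H_y-2E_i-E_j-E_k-E_l,\\
[ijx]&=H_x-E_i-E_j,&[xyz]&=H_x+H_y+H_z-2(E_1+\cdots+E_4).
\end{align*}
For $G\in\GG$, let $U_G\subset\operatorname{Spec}\Cox(Y)$ be the open set where the equation of $G$ is invertible. Using the Weyl group, $U_G$ is the product of $\CC^*$ with the affine cone over $\Gr(3,7)$. We call the corresponding 35 members of $\GG$ the \emph{neighbours} of $G$.

\begin{lemma}\label{local}
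Let $A\in\{A_x,A_y,A_z\}$, let $D\in|A|$ be general, and let $G\in\GG$ satisfy $m=(A,G)\leq3$. Then $m\geq1$, and $(U_G,D+G')$ is log canonical
\begin{enumerate}
\item[(a)] for every neighbour $G'$ of $G$, if $m=1$;
\item[(b)] for some neighbour $G'$ of $G$ with $(A,G')=m-1$, if $m=2$ or $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The orbit of $A$ corresponds to the 56 minuscule weights of $E_7$. Under the stabiliser $S_7$ of $E_5$ it splits into orbits of sizes $7,21,21,7$, on which the pairing with $E_5$ is $1,2,3,4$. So we may take $G=E_5$ and replace $A$ by one convenient class for each $m$.

Then $D$ is a hypersurface of degree $m+1$ in $\Gr(3,7)$. Since $m+2\leq7$, it suffices to prove that $(\Gr(3,7),D+G')$ is log canonical. This is an open condition, so we may fix $p_1,\ldots,p_4$, move $p_5$, and replace $D$ by a limit. In each case the limit of $D+G'$ will be a product of minors of a $3\times7$ matrix with squarefree initial monomial. Such a hypersurface is log canonical, by degeneration to that monomial.

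\emph{Case $m=1$.} Take $A=A_x$ and move $p_5$ to a general point of $[12y]$. The dimension of $|A|$ is unchanged, so $[12y][34z]$ is a limit. Order the columns as $1,2,y,3,4,z,x$. Distinct minors on consecutive columns have disjoint diagonals, so we can take $G'=[2y3]$ or $G'=[4zx]$. These represent both orbits of neighbours under the stabiliser $S_6$ of $A$ in $S_7$, which fixes the index $x$.

\emph{Case $m=2$.} Take $A=H_x+H_y+H_z-2E_1-2E_2-E_3-E_4-2E_5$. Write $\ell_{ij}$ for the line through the images of $p_i$ and $p_j$ in a given factor. The trilinear forms singular at $p_1,p_2,p_5$ are spanned by the six products of $\ell_{12},\ell_{15},\ell_{25}$, one line being taken in each factor. Move $p_5$ to a general point of $[13y]\cap[24z]$. Then $p_3$ and $p_4$ each lie on two of these products, and the two pairs are different. So they still impose independent conditions, and $[12x][13y][24z]$ is a limit. Take $G'=E_4=[123]$. Call the rows of the matrix $e,f,g$, and use a lexicographic order beginning
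\[
g_x>f_y>g_z>e_4>f_3>e_3>f_1>e_1.
\]
The initial monomial is $(f_1e_2g_x)(g_1e_3f_y)(f_2e_4g_z)(e_1g_2f_3)$, which is squarefree.

\emph{Case $m=3$.} Take $A=2H_x+H_y+H_z-2E-E_5$, and move $p_5$ to a general point of $[1xy]\cap[23z]$. The Cremona transformation with root $H_x-E_1-E_2-E_5$ is defined at this configuration. It takes $A$ to $H_x+H_y+H_z-E_1-E_2-2E_3-2E_4-2E_5$. The two special conditions become $p_1\in\ell_{34}$ in the factor $y$ and $p_2\in\ell_{35}$ in the factor $z$. Up to relabelling this is the previous case, so the dimension of $|A|$ is unchanged. Hence $[1xy]\,[23z]\,\ell_{45}(x)$ is a limit.

Now let the $x$-component of $p_5$ tend to $\ell_{14}$. The divisor $\ell_{45}(x)\in|H_x-E_4|$ tends to $[14x]+E_1$, and we obtain the limit $[z23][234][41x][1xy]$. Take $G'=E_2=[341]$. These five minors have consecutive columns in the order $z,2,3,4,1,x,y$, so again their diagonals are disjoint.
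\end{proof}

Let $v$ be a prime divisor over $Y$, regarded as a valuation, with log discrepancy $\ld(v)$. Write $v(|A|)$ for its value on a general member of $|A|$, and set
\[
\beta(v)=\min\Big\{\sum_{G\in\GG}c_G\,v(G)\ \Big|\ c_G\geq0,\ \sum_{G\in\GG}c_GG\equiv B\Big\}.
\]

\begin{lemma}\label{global}
For every $v$ we have $\ld(v)>\frac13\big(v(|A_x|)+v(|A_y|)+v(|A_z|)\big)+\beta(v)$.
\end{lemma}
\begin{proof}
By linear programming duality there is a linear map $\phi\colon\Pic(Y)\to\QQ$ with $\phi(G)\leq v(G)$ for all $G\in\GG$ and $\phi(B)=\beta(v)$. Call $G$ \emph{tight} if $\phi(G)=v(G)$. Then $B$ is a nonnegative combination of tight divisors, and by \eqref{B} the coefficients sum to 1. It suffices to prove that
\begin{equation}\label{goal}
\ld(v)>v(|A|)+\phi(-K_Y-A)
\end{equation}
for each $A\in\{A_x,A_y,A_z\}$, and to take the average. Fix $A$, and choose a tight $G$ with $m=(A,G)$ minimal. Since $(A,B)=10/3$, we have $m\leq3$.

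Define a valuation $w$ of $\Cox(Y)$ by $w(\sigma)=v(\operatorname{div}\sigma)-\phi(L)$ for $\sigma\in H^0(L)$, taking the minimum over homogeneous components in general. It vanishes on the equation of $G$ and is nonnegative on those of the neighbours. So it has a centre on $U_G$.

Locally over $Y$, the universal torsor is a product with a torus, and $w$ is the monomial extension of $v$ with weights $-\phi$. The canonical module of $\Cox(Y)$ is generated by a volume form which is locally the product of a generator of $\omega_Y$, the invariant form on the torus, and the character $-K_Y$. Hence the log discrepancy of $w$ on $U_G$ is
\[
\ld(w)=\ld(v)-\phi(-K_Y).
\]
So \eqref{goal} says that $\ld(w)>w(|A|)$.

For $G'$ as in Lemma \ref{local} we have
\[
\ld(w)\geq w(|A|)+v(G')-\phi(G').
\]
This proves \eqref{goal} unless $G'$ is tight. If $m\geq2$, then $G'$ is not tight, by minimality of $m$. So we may assume that $m=1$ and that all neighbours of $G$ are tight. Using the Weyl group, take $G=E_5$ and $A=A_x$. The centre of $w$ then lies in the locus where no Pl\"ucker coordinate vanishes, which is a torus bundle over an open subset of $(\PP^2)^3$. On that subset the base scheme of $|A|$ is contained in the reduced preimage of two points of $\PP^2\times\PP^2$, namely the image of $p_5$ and the point $o$ from the proof of Proposition \ref{easyfive}. This preimage is smooth of codimension 4. So $\ld(w)\geq4w(|A|)$ and $\ld(w)>0$, which gives \eqref{goal}.
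\end{proof}

\begin{proposition}\label{hardfive}
The variety $X^{1,3}_5$ is log Fano.
\end{proposition}
\begin{proof}
Let $\pi\colon Z\to Y$ be the $\PP^1$-bundle of Lemma \ref{bundle}, with bilinear divisors $W_x,W_y,W_z$. By \eqref{det}, $\Gamma_x=\Det(W_y,W_z)$ lies in $|A_x|$. Define $\Gamma_y$ and $\Gamma_z$ likewise. Suppose we have an effective $B'\sim_\QQ B$ such that
\begin{equation}\label{pairY}
\big(Y,\ \tfrac13(\Gamma_x+\Gamma_y+\Gamma_z)+B'\big)
\end{equation}
is klt. Then Proposition \ref{averaging} gives a klt Calabi--Yau pair on $Z$ with boundary $\frac23(W_x+W_y+W_z)+\pi^*B'$. This boundary is big, because $B'$ is big and $W_x+W_y+W_z$ is effective and $\pi$-ample. So $Z$ is log Fano by Proposition \ref{criteria}.

The divisors $\sum c_GG$ in the definition of $\beta$ form a rational polytope. A common multiple of its vertices spans a linear system. Let $B'$ be the average of several general members, scaled to have class $B$. Take a log resolution $\mu\colon\widetilde Y\to Y$ of $B'$ and of the three systems $|A_i|$, with fixed parts $F_i$. By Lemma \ref{global} and Bertini's theorem, the simple normal crossing divisor
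\[
\Xi=\tfrac13(F_x+F_y+F_z)+\mu^*B'-K_{\widetilde Y/Y}
\]
has all coefficients less than 1.

The $\Gamma_i$ are not general members of $|A_i|$, so one more argument is needed. Let $T$ be the space of configurations of five points in $\PP^1$. The forms of rank at most 2 in $|A_i|\cong\PP^3$ are a general linear section of the determinantal cubic, hence a smooth cubic surface $S_i$. The divisor $\Gamma_i$ lies on $S_i$. It determines the five points of $\PP^1$ up to projectivity, by projection from its singular point in $\PP^2\times\PP^2$. So $T\to S_i$ is dominant. Shrink $T$ so that these three maps are smooth and avoid the parabolic curves. Then every plane section of $S_i$ pulls back to a normal crossing divisor on $T$.

The moving parts $\mu^*\Gamma_i-F_i$ form a divisor $M_i$ on $\widetilde Y\times T$, whose fibre over any point of $\widetilde Y$ is such a pullback. By inversion of adjunction, $M_i$ remains log canonical after adding all the hyperplanes of any local coordinate system on $\widetilde Y$. Hence $(\widetilde Y\times T,\Xi+M_i)$ has positive log discrepancy at each divisor not dominating $\widetilde Y$. Over the generic point of $\widetilde Y$ the $M_i$ are smooth, being pulled back from general plane sections, and they have no common component. Thus all log discrepancies of $\big(\widetilde Y\times T,\Xi+\frac13\sum M_i\big)$ are positive. Restricting to a general fibre over $T$ shows that \eqref{pairY} is klt.
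\end{proof}

\section{Infinite cones of divisors}\label{sec-infinite}

The effective cone is the same for all very general configurations. If it is rational polyhedral, only finitely many automorphisms of the Picard lattice preserve it. We will find infinitely many.

\subsection*{Cremona transformations of mixed products}

Let $P$ be $\PP^2$ or $\PP^1\times\PP^1$, and let $Y$ be its blowup in 6 general points. Put
\[
\alpha=2H-E_1-\cdots-E_6\qquad\text{or}\qquad\alpha=2H_1+H_2-E_1-\cdots-E_6
\]
respectively, so that $\alpha^2=-2$ and $\alpha\cdot K_Y=0$. Let $X$ be the blowup of $P\times(\PP^1)^c\times(\PP^2)^d$ in $s\geq6$ very general points. Define a linear form $\alpha^\vee$ on $\Pic(X)$ as follows. On $\Pic(Y)$ it is intersection with $\alpha$. It takes the value 3 on the hyperplane class of each additional $\PP^1$, the value 4 on that of each additional $\PP^2$, and the value 0 on $E_j$ for $j>6$.

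\begin{proposition}\label{hidden}
The reflection $D\mapsto D+\alpha^\vee(D)\alpha$ is induced by a small modification from $X$ to another very general blowup of the same product. In particular it preserves $\Eff(X)$.
\end{proposition}
\begin{proof}
A small modification lifts to blowups in further general points, so we may assume $s=6$. The classes $E_j'=E_j+\alpha$ are the exceptional curves of a second morphism $Y\to P$, which is again a blowup in general points. Consider an additional factor $\PP^{r-1}$, where $r\in\{2,3\}$. Let $\VV$ and $\VV'$ be general bundles of the form \eqref{presentation} for the curves $E_j$ and $E_j'$ respectively. Both have $c_1^2=-6$ and $c_2=0$, and $c_1(\VV')=c_1(\VV)+6\alpha$. So $\VV$ and $\VV'(-\frac6r\alpha)$ have the same rank and Chern classes.

The class $C=\alpha+E_5+E_6$ defines a conic bundle on $Y$. Its general fibre meets four of the $E_j$ once each and misses the others, and likewise for the $E'_j$. On this fibre both $\VV$ and $\VV'$ are four general elementary modifications of a trivial bundle, so the degrees of their summands differ by at most 1. Since $(K_Y+C)\cdot C=-2$, we get
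\[
\Ext^2(\VV,\VV(-C))=\Hom(\VV,\VV(K_Y+C))^*=0,
\]
and similarly for $\VV'$. Sheaves with this vanishing are called prioritary. By Walter's theorem \cite{Walter}, the stack of prioritary sheaves of fixed rank $r\geq2$ and fixed Chern classes on a birationally ruled surface is smooth and irreducible.

The sequence \eqref{presentation} gives $H^1(\VV(-E_j))=0$ for all $j$. Hence the Kodaira--Spencer map
\[
\Hom\Big(O_Y^{6-r},\bigoplus O_Y(E_j)\Big)\to\Ext^1(\VV,\VV)
\]
is surjective. So the bundles $\VV$ fill a dense open substack, as do the bundles $\VV'(-\frac6r\alpha)$. A very general $\VV$ is therefore isomorphic to $\VV'(-\frac6r\alpha)$ for a very general $\VV'$.

Doing this for each additional factor, Lemma \ref{bundle} gives the small modification. On $\Pic(Y)$ it is the reflection in $\alpha$. The hyperplane class $H=O(1)+E$ of an additional factor is replaced by $O(1)-\frac6r\alpha+E+6\alpha=H+(6-\frac6r)\alpha$.
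\end{proof}

If two reflections have independent roots $\alpha,\beta$ and coroots $\alpha^\vee,\beta^\vee$, their product has determinant 1 and trace $\alpha^\vee(\beta)\beta^\vee(\alpha)-2$ on the span of $\alpha$ and $\beta$. So it has infinite order when $\alpha^\vee(\beta)\beta^\vee(\alpha)>4$.

\subsection*{6 points}

\begin{proposition}\label{six}
The cone $\Eff(X_6^{2,1})$ is not rational polyhedral.
\end{proposition}
\begin{proof}
Let $H_3$ be the class of the plane. Apply Proposition \ref{hidden} with $P=\PP^2$ and $\alpha=2H_3-E$, and again with $P=\PP^1\times\PP^1$ and $\beta=2H_1+H_2-E$. Then $\alpha^\vee(\beta)=6+3-6=3$ and $\beta^\vee(\alpha)=8-6=2$.
\end{proof}

\subsection*{7 points}

\begin{proposition}\label{seven}
The cone $\Eff(X_7^{1,1})$ is not rational polyhedral.
\end{proposition}
\begin{proof}
Write $X=X_7^{1,1}$, with $H_1$ and $H_2$ the classes of the line and the plane. The system $|W|=|2H_1+H_2-E|$ is the proper transform of a general pencil of surfaces of bidegree $(2,1)$. Such a surface is $\PP^1\times\PP^1$ or $\mathbb F_2$ unless it contains a fibre $\PP^2$. The last condition has codimension 2, so all members of the pencil are smooth.

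We claim that every member of $|W|$ has nef anticanonical divisor. For seven distinct points of $\PP^1\times\PP^1$, nefness fails only if three lie on a ruling, five on a curve of bidegree $(1,1)$, or seven on a curve of bidegree $(1,2)$ or $(2,1)$. Each condition has codimension 2. The surfaces $\mathbb F_2$ occur in codimension 1, and nefness holds for seven general points on them. So the bad locus has codimension at least 2 in the 22-dimensional space of surfaces with seven points. It cannot dominate the 21-dimensional space of configurations, which proves the claim.

The base locus of $|W|$ is a smooth rational curve with normal bundle $O(-1)^2$. Flopping it gives a smooth family $X'\to\PP^1$ of weak del Pezzo surfaces of degree 2, whose general fibre is del Pezzo. The morphism to the relative anticanonical model is small, and that model is a double cover of a $\PP^2$-bundle. The covering involution $\iota$ is thus a small modification of $X$. It fixes $K_X$ and $W$. It also preserves the numbers $K_X^2\cdot D$, since intersection numbers involving $K_X$ are unchanged by flops.

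For $D=d_1H_1+d_2H_2-\sum m_jE_j$ we have
\[
K_X^2\cdot D=9d_1+12d_2-4\sum m_j,\qquad-K_X\cdot W\cdot D=3d_1+8d_2-2\sum m_j.
\]
Let $\alpha=2H_2-E_1-\cdots-E_6$. It has anticanonical degree 4 on the generic fibre, where $\iota$ is the Geiser involution. As all fibres are integral,
\[
\iota\alpha=-\alpha-4K_X+kW
\]
for some integer $k$. The products of $K_X^2$ with $\alpha,K_X,W$ are $0,2,2$, so $k=4$. The form $\alpha^\vee$ of Proposition \ref{hidden} takes the values $-2,0,2$ on these three classes. Hence $\alpha^\vee(\iota\alpha)=10$. The reflection in $\alpha$ and its conjugate by $\iota$, which has root $\iota\alpha$ and coroot $\alpha^\vee\circ\iota$, therefore generate an infinite group preserving $\Eff(X)$.
\end{proof}

\subsection*{The classification}

\begin{theorem}\label{thm-main}
Let $a+2b\geq2$. The blowup $X_s^{a,b}$ of $(\PP^1)^a\times(\PP^2)^b$ in $s$ very general points is log Fano if and only if
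\[
4a+9b>s(a+2b-1).
\]
If $s\neq5$, this holds if and only if $X^{a,b}_s$ is a Mori dream space.
\end{theorem}
\begin{proof}
For $ab=0$ this is the known criterion \eqref{mukai}. For $a,b\geq1$, the inequality holds exactly in the following cases:
\begin{enumerate}
\item[(a)] $s\leq4$;
\item[(b)] $s=5$ and $a+b\leq4$;
\item[(c)] $s=6$ and $a=b=1$.
\end{enumerate}
We use Lemma \ref{heredity} throughout. The variety is log Fano in case (a) by Theorem \ref{thm-four}, and in case (b) by Propositions \ref{easyfive} and \ref{hardfive}. In case (c) it is weak Fano by \cite{GPP}.

If $s=5$ and $a+b\geq5$, it is not log Fano by Proposition \ref{notbig}. If $s=6$, it is not a Mori dream space for $a\geq2$ by Proposition \ref{six}, nor for $b\geq2$, by \eqref{mukai} applied to $\PP^2\times\PP^2$. If $s\geq7$, it is not a Mori dream space by Proposition \ref{seven}.
\end{proof}

Theorem \ref{thm-four} also completes the classification for products with many factors, of any dimensions.

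\begin{corollary}
Let $X$ be the blowup in $s$ very general points of a product of projective spaces, at least nine of which have dimension between $1$ and $s-3$. Then $X$ is a Mori dream space if and only if it is log Fano, and this happens if and only if $s=4$.
\end{corollary}
\begin{proof}
The hypothesis forces $s\geq4$, and the case $s=4$ is Theorem \ref{thm-four}. Suppose $s\geq5$ and $X$ is a Mori dream space. By Lemma \ref{heredity}, \eqref{mukai} holds for the factors of each given dimension. Summing over the dimensions $1,\ldots,s-3$, the number of such factors is at most $8,5,6,4$ for $s=5,6,7,8$ respectively, and at most 2 for $s\geq9$. This is a contradiction.
\end{proof}

By \eqref{mukai}, the variety $X_5^{a,b}$ is not a Mori dream space if $a\geq5$ or $b\geq5$. This leaves ten products of lines and planes.

\begin{question}\label{q1}
Is $X_5^{a,b}$ a Mori dream space for some $a,b\leq4$ with $a+b\geq5$?
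\end{question}

By Theorem \ref{thm-main}, a positive answer would give a blowup of a mixed product which is a Mori dream space without being log Fano. With 5 points, Lemma \ref{heredity} shows that the only other factor which matters is $\PP^3$.

\begin{question}\label{q2}
For which $a,b,c$ is the blowup of $(\PP^1)^a\times(\PP^2)^b\times(\PP^3)^c$ in 5 very general points log Fano?
\end{question}

\end{document}
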